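\documentclass[12pt]{amsart}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amsthm,amssymb,ytableau}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\std}{std}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\subjclass[2020]{05E05, 05E10, 20C25, 20C30}
\keywords{Kronecker coefficient, spin character, Schur $Q$-function, shifted plactic monoid}

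\begin{document}

\title{Closed bumping paths and a spin Kronecker rule for one hook shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a positive combinatorial rule for the tensor product of an arbitrary irreducible spin character of the symmetric group with a hook character, equivalently for the Schur $Q$-expansion of the Kronecker product $Q_\lambda * s_{(n-d,1^d)}$. Blasiak (2012) solved the corresponding problem for ordinary characters, and Stembridge (1989) treated products with the basic spin character. Our rule places no restriction on either strict partition. It counts bumping paths that return to the cell they started from, each weighted by a power of $2$. The main tool is the description of shifted Littlewood--Richardson coefficients by left factors of barely Yamanouchi words, due to Estupi\~n\'an-Salamanca and Pechenik.
\end{abstract}

\maketitle
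\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The irreducible characters $\chi^\mu$ of the symmetric group $S_n$ are indexed by partitions $\mu$ of $n$. The \emph{Kronecker problem} asks for a positive combinatorial rule for decomposing $\chi^\lambda\chi^\mu$, or equivalently for the Schur expansion of the Kronecker product $s_\lambda*s_\mu$. J.~Blasiak \cite{Blasiak} found such a rule when $\mu=(n-d,1^d)$ is a hook and the other two partitions are arbitrary; for other rules in this case, see \cite{Hayashi,Liu,Blasiak.Liu}. Hooks are accessible because the sum of the coefficients for two consecutive hooks is a sum of products of Littlewood--Richardson coefficients. The difficulty is to divide the objects counted by that sum between the two hooks.

The irreducible \emph{spin characters} $\zeta^\lambda$ of a double cover of $S_n$ are indexed by strict partitions $\lambda$ of $n$, with two associate characters for $\lambda$ when $n-\ell(\lambda)$ is odd. Their tensor products are governed by the \emph{spin Kronecker coefficients} $\gamma_{\lambda,\mu}^\nu$, defined in terms of Schur $Q$-functions by
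\[
Q_\lambda*s_\mu=\sum_\nu\gamma_{\lambda,\mu}^\nu\,Q_\nu .
\]
Indeed, let $\varepsilon_\lambda$ be $1$ or $\sqrt2$ according as $n-\ell(\lambda)$ is even or odd. By Schur's character formula (see \cite{Stembridge}), the multiplicity of $\zeta^\nu$ in $\zeta^\lambda\chi^\mu$, which is also that of $\chi^\mu$ in $\overline{\zeta^\lambda}\zeta^\nu$, is
\[
\frac{2^{(\ell(\nu)-\ell(\lambda))/2}}{\varepsilon_\lambda\varepsilon_\nu}\,\gamma_{\lambda,\mu}^\nu .
\]
The one exception is that, if $\lambda=\nu$ and $n-\ell(\lambda)$ is odd, the two associates occur with multiplicities $\frac12(\gamma_{\lambda,\mu}^\lambda\pm\chi^\mu(\lambda))$.

J.~Stembridge \cite{Stembridge} gave a rule for $\gamma_{\lambda,\mu}^\nu$ when $\lambda=(n)$. Later work classified products with very few constituents \cite{Bessenrodt.Kleshchev} and located particular constituents, including hooks, in special products \cite{Bessenrodt}. To our knowledge, the spin counterpart of Blasiak's theorem has remained open. It does not follow from his rule, since passing from Schur functions back to $Q$-functions introduces signs.

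We settle this case of the spin Kronecker problem. Our starting point is an idea of S.~Estupi\~n\'an-Salamanca and O.~Pechenik \cite{EP}. Within the \emph{shifted plactic monoid} of L.~Serrano \cite{Serrano}, they single out the classes of \emph{barely Yamanouchi words}. These are closed under taking right factors, so their left factors count shifted Littlewood--Richardson coefficients. We use the same closure property to move a letter from the right factor to the left factor, and thereby to pass between the objects counted by different coefficients.

\begin{theorem}\label{thm:main}
Let $\lambda$ and $\nu$ be strict partitions of $n\geq1$, and let $0\leq d\leq n-1$. Then
\[
\gamma_{\lambda,(n-d,1^d)}^\nu=\sum_L2^{h(L)},
\]
where $L$ ranges over the loops of degree $d$ for $(\lambda,\nu)$. Every exponent $h(L)$ is a nonnegative integer.
\end{theorem}

Loops and their exponents are defined in Section~\ref{sec:loops}, which is all that is needed to compute with the theorem.

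The plan of the proof is borrowed from T.~Hayashi \cite{Hayashi}, who obtained the ordinary hook rule by showing that each of certain pictures has exactly one ``balanced'' corner or cocorner. Two things change in the shifted setting. There is no transposition of shifted shapes to make one bumping map order-reversing, and the objects carry powers of $2$ that vary when a cell is moved. We deal with both by reflecting in the main diagonal. Mixed insertion can be extended to the reflected shape in two order-reversing ways, and we give each of them half of the weight.

\subsection{Loops}\label{sec:loops}
We use the standard notions of shifted tableaux, mixed insertion and rectification; see Section~\ref{sec:background} for what we need about them. The \newword{content} of the cell $(i,j)$ is $j-i$. A \newword{corner} of a diagram is a removable cell, and a \newword{cocorner} is an addable cell. \emph{We identify corners and cocorners with their contents}, and we write $\beta-c$ and $\beta+c$ for the results of removing and adding them.

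\begin{definition}\label{def:factor}
Let $\alpha\subseteq\nu$ be strict partitions. A word $u_1\cdots u_d$ \newword{fills} $\nu/\alpha$ if one obtains $\nu$ from $\alpha$ by adding the cocorners $u_d,\dots,u_1$ in this order. Let $\cB(\nu/\alpha)$ be the set of mixed insertion tableaux of such words. We call these tableaux \newword{left factors}.

For any shifted tableau $B$, let $\iota_B(x)$ be the cell created by mixed insertion of $x$ into $B$. Let $m(B)$ be the least last letter of a word with insertion tableau $B$, where $m(\emptyset)=\infty$.
\end{definition}

Throughout, $N=\lambda_1$ and $\rho=(N,N-1,\dots,1)$. For a strict partition $\alpha\subseteq\rho$, let $\alpha^\vee$ be the strict partition whose parts are the elements of $\{1,\dots,N\}$ that are not parts of $\alpha$. Fix a standard shifted tableau $S$ of shape $\lambda^\vee$.

\begin{definition}
A \newword{frame} of type $(\alpha,\beta)$ is a standard shifted tableau of shape $\alpha^\vee/\beta$ that rectifies to $S$. A \newword{pair} of type $(\alpha,\beta)$ and \newword{degree} $|\beta|$ consists of such a frame $A$ and a left factor $B\in\cB(\nu/\alpha)$ of shape $\beta$.
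\end{definition}

Let $\wh\beta$ be the union of the shifted diagram of $\beta$ with its mirror image in the main diagonal. This is a self-conjugate Young diagram. Its corners and cocorners are the numbers $\pm c$, where $c$ is respectively a corner or a cocorner of $\beta$. For a standard shifted tableau $A$ of shape $\sigma/\beta$, let $\wh A$ be the symmetric array that agrees with $A$ on $\sigma/\beta$, equals $-\infty$ on $\wh\beta$, and equals $+\infty$ outside $\wh\sigma$.

\begin{definition}\label{def:forward}
The \newword{forward path} of a cocorner $y$ of $\wh\beta$ starts at $y$. From a cell with finite entry $v$, it moves to the leftmost cell of the next row of $\wh A$ whose entry exceeds $v$. It stops on reaching $+\infty$, at a cocorner $\phi_A(y)$ of $\wh\sigma$.
\end{definition}

\begin{definition}\label{def:loop}
Let $(A,B)$ be a pair of type $(\alpha,\beta)$, let $y$ be a cocorner of $\wh\beta$, and put $z=\phi_A(y)$ and $x=|z|$. The triple $L=(A,B,y)$ is a \newword{forward return} if $x$ is a corner of $\alpha$ and $\iota_B(x)=|y|$. A forward return is a \newword{loop} if $x<m(B)$ or $y>0>z$. Its degree is $|\beta|$, and its exponent is
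\[
h(L)=\ell(\alpha)+\ell(\beta)-\ell(\nu)-
\begin{cases}1,&\text{if $x<m(B)$ and $y\neq0$;}\\0,&\text{otherwise.}\end{cases}
\]
\end{definition}

Informally, we take a corner off $\alpha$, insert it into $B$, continue the bumping through $A$, and ask to land on the cell that was taken.

\begin{example}\label{ex:intro}
Let $\lambda=\nu=(3,1)$ and $d=2$. Then $\lambda^\vee=(2)$, and necessarily $\alpha=\beta=(2)$. There are two frames and two left factors:
\[
\ytableausetup{boxsize=1.3em,centertableaux}
\wh A_1=\begin{ytableau}*(lightgray)&*(lightgray)&1\\ *(lightgray)&2\\1\end{ytableau}\qquad
\wh A_2=\begin{ytableau}*(lightgray)&*(lightgray)&2\\ *(lightgray)&1\\2\end{ytableau}\qquad
B_1=\begin{ytableau}0&2\end{ytableau}\qquad
B_2=\begin{ytableau}0&2'\end{ytableau}\,.
\]
The only corner of $\alpha$ is $x=1$. We have $\iota_{B_1}(1)=0$ and $m(B_1)=2$, while $\iota_{B_2}(1)=2$ and $m(B_2)=0$. The map $\phi_{A_1}$ sends $-2,0,2$ to $-3,-1,-1$, and $\phi_{A_2}$ sends them to $-3,-3,1$. Thus $(A_1,B_1,0)$ and $(A_1,B_2,2)$ are loops, each with exponent $0$. The only other forward return, $(A_2,B_2,2)$, is not a loop. Hence $\gamma_{(3,1),(2,1,1)}^{(3,1)}=2$.
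\end{example}

\subsection{Organization}
Section~\ref{sec:background} collects the known results that we use. Section~\ref{sec:mixed} compares mixed insertion with its inverse, and Section~\ref{sec:paths} does the same for paths in frames. In Section~\ref{sec:proof}, we show that the resulting maps cross exactly once and prove Theorem~\ref{thm:main}. Section~\ref{sec:applications} works out an example and the case where $\lambda$ is a staircase. Section~\ref{sec:complexity} discusses complexity and what remains open.

\section{Background}\label{sec:background}

\subsection{Shifted shapes and symmetric functions}
The shifted diagram of a strict partition $\beta$ consists of the cells $(i,j)$ with $i\leq j<i+\beta_i$, with row $1$ on top. An integer $c\geq0$ is a corner of $\beta$ when $c+1$ is a part and $c$ is not. It is a cocorner when $c+1$ is not a part, and $c$ is either a part or $0$. Corners and cocorners alternate, the least of them is $0$, and the greatest is the cocorner $\beta_1$ (taken to be $0$ if $\beta=\emptyset$). For $\alpha\subseteq\rho$, we read off the following.
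\begin{equation}\label{eq:dictionary}
\parbox{0.85\textwidth}{Among contents less than $N$, the corners of $\alpha^\vee$ are the cocorners of $\alpha$, and vice versa. The content $N$ is a cocorner of exactly one of $\alpha$ and $\alpha^\vee$, namely the one having $N$ as a part.}
\end{equation}

We follow \cite[III.8]{Macdonald} for the functions $Q_\lambda=2^{\ell(\lambda)}P_\lambda$. The shifted Littlewood--Richardson coefficients $b_{\alpha,\beta}^\nu$ satisfy
\[
P_\alpha P_\beta=\sum_\nu b_{\alpha,\beta}^\nu P_\nu\qquad\text{and}\qquad Q_{\nu/\alpha}=\sum_\beta b_{\alpha,\beta}^\nu Q_\beta .
\]
The function $Q_{\nu/\alpha}$ vanishes in fewer than $\ell(\nu)-\ell(\alpha)$ variables, whereas $Q_\beta$ does not vanish in $\ell(\beta)$ variables. Hence
\begin{equation}\label{eq:length}
b_{\alpha,\beta}^\nu\neq0\quad\Longrightarrow\quad\ell(\nu)\leq\ell(\alpha)+\ell(\beta).
\end{equation}
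We have $b_{\alpha,\kappa}^\rho=1$ if $\kappa=\alpha^\vee$, and $b_{\alpha,\kappa}^\rho=0$ otherwise \cite{Pragacz}. Extracting the coefficient of $P_\rho$ in $P_\alpha P_\beta P_{\lambda^\vee}$ in two ways gives
\begin{equation}\label{eq:complement}
b_{\alpha,\beta}^\lambda=b_{\beta,\lambda^\vee}^{\alpha^\vee}\qquad\text{for }\alpha\subseteq\rho .
\end{equation}

Abbreviate $\gamma_d=\gamma_{\lambda,(n-d,1^d)}^\nu$, and set $\gamma_{-1}=0$. The next identity is standard.

\begin{proposition}\label{prop:sum}
For $0\leq d\leq n-1$,
\[
\gamma_d+\gamma_{d-1}=\sum_{|\alpha|=n-d,\ |\beta|=d}2^{\ell(\alpha)+\ell(\beta)-\ell(\nu)}\,b_{\alpha,\beta}^\lambda\,b_{\alpha,\beta}^\nu .
\]
\end{proposition}
\begin{proof}
We have $h_{n-d}e_d=s_{(n-d,1^d)}+s_{(n-d+1,1^{d-1})}$, omitting the last term if $d=0$. The coproduct of $Q_\lambda$ is $\sum b_{\alpha,\beta}^\lambda\,Q_\alpha\otimes Q_\beta$. Therefore
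\[
Q_\lambda*(h_{n-d}e_d)=\sum b_{\alpha,\beta}^\lambda\,(Q_\alpha*h_{n-d})(Q_\beta*e_d)=\sum b_{\alpha,\beta}^\lambda\,Q_\alpha Q_\beta,
\]
because $Q_\beta*e_d=\omega Q_\beta=Q_\beta$. Now take the coefficient of $Q_\nu$.
\end{proof}

\subsection{Insertion algorithms}\label{sec:insertion}
The \newword{reading word} $\rw(A)$ lists the rows of $A$ from bottom to top, each from left to right.

We need \newword{Sagan--Worley insertion} only for distinct letters. A letter is row inserted into a shifted tableau as in Schensted's algorithm until a diagonal entry is bumped. From then on the algorithm is in \newword{column mode}, and each bumped entry is column inserted into the next column. Write $P_\SW(v)$ for the insertion tableau of a word $v$. We use the following results of \cite{Sagan,Worley}; see also \cite{Stembridge}.
\begin{enumerate}
\item[(S1)] If $P_\SW(v)=P_\SW(v')$, then the same holds for the restrictions of $v$ and $v'$ to any interval of the alphabet. For a standard shifted tableau $A$ of straight or skew shape, $P_\SW(\rw(A))$ is the rectification of $A$.
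\item[(S2)] Given a tableau $T'$ and a corner, together with a choice of mode if the corner is off the diagonal, there are a unique tableau and a unique letter whose insertion gives $T'$ and ends at this corner in this mode. They are found by reverse bumping.
\item[(S3)] The number of standard shifted tableaux of shape $\sigma/\beta$ that rectify to a given tableau of shape $\tau$ is $b_{\beta,\tau}^\sigma$.
\end{enumerate}

\newword{Mixed insertion} \cite{Haiman} applies to arbitrary words in the alphabet $\Z$. A letter is inserted into the first row, where it bumps the leftmost larger entry. A bumped unprimed entry off the diagonal is inserted into the next row. Any other bumped entry is primed, if it was not already, and inserted into the next column, where it bumps the topmost larger entry. Write $B\leftarrow x$ for one such insertion, and $P_\mix(w)$ and $Q_\mix(w)$ for the insertion and recording tableaux of $w$. Let $\std(w)$ be the standardization of $w$, with equal letters numbered from left to right. We use the following results of \cite{Haiman,Serrano}.
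\begin{enumerate}
\item[(M1)] The words with insertion tableau $B$ correspond bijectively, through $Q_\mix$, to the standard tableaux of the shape of $B$. For each corner $y$ of $B$ there are a unique tableau $B^-$ and a unique letter $e_B(y)$ such that $B=B^-\leftarrow e_B(y)$ and the new cell is $y$.
\item[(M2)] $Q_\mix(w)=P_\SW(\std(w)^{-1})$.
\item[(M3)] The first row of $P_\mix(w)$ is as long as the longest subword of $w$ that strictly decreases and then weakly increases.
\end{enumerate}

We recall a well-known consequence.

\begin{lemma}\label{lem:peaks}
Let $c_i$ be the content of the cell of $Q_\mix(w)$ containing $i$. Then $w_{i-1}\leq w_i>w_{i+1}$ if and only if $c_{i-1}<c_i>c_{i+1}$.
\end{lemma}
\begin{proof}
The first condition says that $i$ follows both $i-1$ and $i+1$ in $\std(w)^{-1}$. The second says the same of $\rw(Q_\mix(w))$. A word has this property exactly when its restriction to $\{i-1,i,i+1\}$ has Sagan--Worley shape $(2,1)$. Apply (M2) and (S1).
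\end{proof}

\subsection{Barely Yamanouchi words}
The shifted plactic monoid is the quotient of the free monoid that identifies words with the same mixed insertion tableau \cite{Serrano}. After adding $1$ to every letter, the words that fill $\nu/\emptyset$ become the barely Yamanouchi words of \cite{EP}, and left factors become the \emph{constructed tableaux} of that paper. We need the following, but not the explicit description of those tableaux.

\begin{proposition}[{\cite[\S4 and \S9]{EP}}]\label{prop:EP}
The words that fill $\nu/\emptyset$ form a single shifted plactic class, which has shape $\nu$. Consequently, every word whose insertion tableau lies in $\cB(\nu/\alpha)$ fills $\nu/\alpha$, and $\cB(\nu/\alpha)$ contains exactly $b_{\alpha,\beta}^\nu$ tableaux of shape $\beta$.
\end{proposition}

The count comes from Serrano's theorem \cite{Serrano} that a class of shape $\nu$ has $b_{\alpha,\beta}^\nu$ factorizations into classes of shapes $\beta$ and $\alpha$: for the barely Yamanouchi class, the right factor is forced.

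\begin{corollary}\label{cor:move}
Let $B\in\cB(\nu/\alpha)$.
\begin{enumerate}
\item If $x$ is a corner of $\alpha$, then $B\leftarrow x$ lies in $\cB(\nu/(\alpha-x))$.
\item If $B=B^-\leftarrow x$, then $x$ is a cocorner of $\alpha$ and $B^-\in\cB(\nu/(\alpha+x))$.
\end{enumerate}
\end{corollary}
\begin{proof}
A word $ux$ fills $\nu/\kappa$ if and only if $x$ is a cocorner of $\kappa$ and $u$ fills $\nu/(\kappa+x)$. Combine this with Proposition~\ref{prop:EP}.
\end{proof}

Give a pair of type $(\alpha,\beta)$ the \newword{weight} $W=2^{\ell(\alpha)+\ell(\beta)-\ell(\nu)}$. By (S3) and \eqref{eq:complement}, there are $b_{\alpha,\beta}^\lambda$ frames of this type. So Propositions~\ref{prop:sum} and~\ref{prop:EP} give
\begin{equation}\label{eq:pairs}
\gamma_d+\gamma_{d-1}=\sum_{\text{pairs $(A,B)$ of degree $d$}}W(A,B).
\end{equation}

\section{Mixed insertion into left factors}\label{sec:mixed}

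Let $B$ be a shifted tableau of shape $\beta$, and drop $B$ from the notation $\iota_B$, $e_B$ and $m(B)$. Note that $m$ is the least value of $e$. For a corner $y$, write $B=B^-\leftarrow e(y)$ as in (M1), and call $y$ \newword{low} if $e(y)<m(B^-)$.

\begin{lemma}\label{lem:compare}
Let $y$ be a corner of $B$ and $x\in\Z$. Then $\iota(x)<y$ if and only if $y$ is not low and $x<e(y)$.
\end{lemma}
\begin{proof}
Suppose $\iota(x)<y$. Then $y>0$, so the row of $y$ is nonempty in $\beta-y$, and the last row of $\beta-y$ ends in a corner $y_0<y$. By (M1), some word $u$ for $B^-$ creates $y_0$ last. The final three cells created by $u\,e(y)\,x$ satisfy $y_0<y>\iota(x)$. By Lemma~\ref{lem:peaks}, the last letter of $u$ is at most $e(y)$, and $e(y)>x$.

Conversely, suppose $y$ is not low and $x<e(y)$. Choose a word $u$ for $B^-$ whose last letter is at most $e(y)$. Lemma~\ref{lem:peaks}, applied to $u\,e(y)\,x$, gives $y>\iota(x)$.
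\end{proof}

\begin{lemma}\label{lem:low}
There is a cocorner $s=s(B)$ of $\beta$ with the following properties.
\begin{enumerate}
\item A corner $y$ is low if and only if $y<s$.
\item If $x<m$, then $\iota(x)=s$. If $x\geq m$, then $\iota(x)\geq s$ and $\iota(x)>0$.
\item Every low corner $y$ has $e(y)=m$.
\item The function $e$ is weakly increasing.
\end{enumerate}
\end{lemma}
\begin{proof}
A cocorner is determined by the set of corners less than it. By Lemma~\ref{lem:compare}, for $\iota(x)$ this set contains all low corners, and it contains no others when $x<m$. When $x\geq m$, it also contains a corner at which $e$ takes the value $m$. This defines $s$ and proves (1) and (2).

For (3), suppose that $y$ is low and $m<e(y)$. Let $B'=B\leftarrow m$, with new corner $y'=\iota(m)>y$. This corner of $B'$ is not low, since $e_{B'}(y')=m(B)$. By Lemma~\ref{lem:compare}, inserting $m-1$ into $B'$ creates a cell $y''<y'$. So there is a word that ends in the decreasing letters $e(y),m,m-1$ and whose final three cells satisfy $y<y'>y''$. This contradicts Lemma~\ref{lem:peaks}.

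For (4), let $y_1<y_2$ be corners. If $y_1$ is low, use (3). Otherwise, Lemma~\ref{lem:compare} gives $\iota(e(y_2))>y_2>y_1$, and a second application gives $e(y_2)\geq e(y_1)$.
\end{proof}

In particular, $m(B)$ can be found by a single reverse insertion from the last row. The next lemma will show that the exponents in Theorem~\ref{thm:main} are nonnegative.

\begin{lemma}\label{lem:integral}
Let $B\in\cB(\nu/\alpha)$ have shape $\beta$. If $s(B)>0$ and $\alpha$ has a corner less than $m(B)$, then $\ell(\nu)<\ell(\alpha)+\ell(\beta)$.
\end{lemma}
\begin{proof}
Let $r$ be the smallest part of $\alpha$. Then $r-1$ is the least corner of $\alpha$, so $r-1<m(B)$. Insert $r-1,r-2,\dots,0$ into $B$ in turn. A letter less than the current $m$ creates a low corner at the current $s$. By Lemma~\ref{lem:low}, that letter becomes the new $m$, and $s$ increases. By induction, none of these insertions creates a diagonal cell, so the result has $\ell(\beta)$ rows. By Corollary~\ref{cor:move}, it lies in $\cB(\nu/\alpha^\circ)$, where $\alpha^\circ$ is $\alpha$ without its last row. Now use \eqref{eq:length}.
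\end{proof}

\section{Bumping paths in frames}\label{sec:paths}

Let $A$ be a standard shifted tableau of shape $\sigma/\beta$. The finite entries of $\wh A$ increase strictly along rows and down columns. Hence a forward path moves weakly left, and its contents decrease.

\begin{definition}
The \newword{backward path} of a corner $z$ of $\wh\sigma$ starts at $z$. From a cell with finite entry $v$, it moves to the rightmost cell of the previous row whose entry is less than $v$. It stops on reaching $-\infty$, at a corner $\psi_A(z)$ of $\wh\beta$. If instead it reaches a finite entry in the first row, we put $\psi_A(z)=+\infty$.
\end{definition}

\begin{lemma}\label{lem:adjoint}
For a cocorner $y$ of $\wh\beta$ and a corner $z$ of $\wh\sigma$, we have
\[
z<\phi_A(y)\iff\psi_A(z)<y .
\]
In particular, $\phi_A$ is weakly increasing.
\end{lemma}
\begin{proof}
Say the forward path runs from row $a$ down to row $b$, and the backward path runs from row $b'$ up to row $a'$, where $a'=0$ if $\psi_A(z)=+\infty$. We must show that $b'\geq b$ if and only if $a'\geq a$. This is clear if the paths have no row in common.

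Write $p_i$ and $q_i$ for the cells of the forward and backward paths in row $i$. If $i$ and $i+1$ are common rows, then each of the statements ``$q_i$ is strictly left of $p_i$'' and ``$q_{i+1}$ is strictly left of $p_{i+1}$'' is equivalent to $\wh A(q_{i+1})\leq\wh A(p_i)$. So $q_i$ is strictly left of $p_i$ in all common rows or in none.

Consider the top common row. If $a'\geq a$, then $q_{a'}$ lies in $\wh\beta$ and $p_{a'}$ does not. If $a'<a$, then $p_a$ is the first cell of its row outside $\wh\beta$, and $q_a$ is also outside $\wh\beta$. So $q_i$ is strictly left of $p_i$ in this row exactly when $a'\geq a$.

Now consider the bottom common row. If $b'\geq b$, then $q_b$ lies in $\wh\sigma$ and $p_b$ does not. If $b'<b$, then $q_{b'}$ is the last cell of $\wh\sigma$ in its row, and $p_{b'}$ also lies in $\wh\sigma$. So here the condition holds exactly when $b'\geq b$. This proves the equivalence. Monotonicity follows because a cocorner is determined by the corners less than it.
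\end{proof}

A path cannot jump over the diagonal. Indeed, suppose a forward path is at $(i,j)$ with $j>i$ and entry $v$. For $k\leq i$, we have $\wh A(i+1,k)=\wh A(k,i+1)\leq\wh A(i,i+1)\leq v$, so the next cell is on or above the diagonal. Likewise, a backward path at $(i+1,j)$ with $j\leq i$ has entry at most $\wh A(i,i+1)$, so its next cell is on or below the diagonal.

To \newword{fold} a path, reflect its cells below the diagonal to cells above it. Given a cocorner $y$ of $\wh\beta$, let $A'$ be obtained from $A$ by moving each entry of the folded forward path to the next cell of that path. This is the internal insertion of B.~Sagan and R.~Stanley \cite{Sagan.Stanley}; we include a proof of the properties we need.

\begin{lemma}\label{lem:internal}
The map $(A,y)\mapsto(A',z)$, where $z=\phi_A(y)$, is a bijection onto the set of all $(A',z)$ such that $A'$ is a standard shifted skew tableau, $z$ is a corner of the outer shape of $\wh{A'}$, and $\psi_{A'}(z)$ is finite. Moreover, $\psi_{A'}(z)=y$, the shape of $A'$ is $(\sigma+|z|)/(\beta+|y|)$, and $A$ and $A'$ have the same rectification.
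\end{lemma}
\begin{proof}
Let $T$ have straight shape. We claim that the Sagan--Worley bumping path of a letter in $T$ is the fold of its ordinary row bumping path in $\wh T$, with column mode corresponding to cells below the diagonal. Until the diagonal is reached, this follows from the observation above. After that, the part of row $i$ of $\wh T$ to the left of the diagonal is a copy of the part of column $i$ of $T$ above the diagonal. Cells changed earlier in the insertion do not affect the path, since both their old and their new entries are at most the letter being moved. In the same way, reverse Sagan--Worley bumping follows the fold of the backward path.

Now take $(A,y)$. By (S2), there are a tableau $I$ of shape $\beta$ and a letter $t$, with all letters smaller than those of $A$, such that the path of $t$ in $\wh I$ ends at $y$. Insert $t$ into $T=I\cup A$. Its path in $\wh T$ reaches $y$ and then follows the forward path of $y$. So the result is $T'=I'\cup A'$, where $I'$ is the insertion of $t$ into $I$. Thus $A'$ is standard of the stated shape. Reverse bumping retraces the same cells, so $\psi_{A'}(z)=y$, and $A$ is recovered from $(A',z)$. The words $\rw(T)\,t$ and $\rw(T')$ have the same insertion tableau. Restricting them to the letters of $A$ and using (S1) shows that $A$ and $A'$ have the same rectification.

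Finally, take any $(A',z)$ with $y=\psi_{A'}(z)$ finite. Fill the inner shape of $A'$ with a tableau $I'$ of small letters, and reverse bump from $z$. The path displaces a small letter at $y$ and moves only small letters from then on. The large letters of the result form a tableau $A$, and $(A,y)$ maps to $(A',z)$.
\end{proof}

The next lemma is the reason for choosing $N=\lambda_1$.

\begin{lemma}\label{lem:escape}
If $A$ is a frame of type $(\alpha,\beta)$, then $\phi_A(\beta_1)\neq-N$.
\end{lemma}
\begin{proof}
Otherwise the forward path runs from row $1$ to the cell $(N+1,1)$, through entries $a_1<\dots<a_N$. It meets the diagonal in some row $k$. In $A$, the entries $a_1,\dots,a_k$ lie in rows $1,\dots,k$. The entries $a_k,\dots,a_N$ lie in columns $k,\dots,N$, each weakly above the one before. So the positions of $a_1,\dots,a_N$ in $\rw(A)$ first decrease and then increase. By (M3), (M2) and (S1), the first row of $S$ has length at least $N$. But $N$ is a part of $\lambda$, so all parts of $\lambda^\vee$ are less than $N$.
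\end{proof}

\section{Loops count spin Kronecker coefficients}\label{sec:proof}

\subsection{Two reflections of mixed insertion}
Fix a pair $(A,B)$ of type $(\alpha,\beta)$, and put $\sigma=\alpha^\vee$. By Corollary~\ref{cor:move}, the values of $e=e_B$ are cocorners of $\alpha$. So \eqref{eq:dictionary} shows that no value of $e$ is a cocorner of $\sigma$, and that a value of $e$ less than $\sigma_1$ is a corner of $\sigma$.

For a sign $\epsilon=\pm1$, a cocorner $z$ of $\wh\sigma$ and a corner $y$ of $\wh\beta$, define
\[
\iota^\epsilon(z)=\begin{cases}\epsilon s,&\text{if }|z|<m;\\-\sgn(z)\,\iota(|z|),&\text{if }|z|>m;\end{cases}
\qquad
e^\epsilon(y)=\begin{cases}\epsilon m,&\text{if }|y|<s;\\-\sgn(y)\,e(|y|),&\text{if }|y|>s.\end{cases}
\]
By Lemma~\ref{lem:low}, we have $|\iota^\epsilon(z)|=\iota(|z|)$ and $|e^\epsilon(y)|=e(|y|)$, and $e^\epsilon$ is weakly decreasing.

\begin{lemma}\label{lem:reflect}
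We have $y<\iota^\epsilon(z)$ if and only if $z<e^\epsilon(y)$.
\end{lemma}
\begin{proof}
Recall that $\iota\geq s$ and $e\geq m$.
\begin{itemize}
\item If $|y|<s$ and $|z|<m$, both inequalities say that $\epsilon=1$.
\item If $|y|<s$ and $|z|>m$, both say that $z<0$.
\item If $|y|>s$ and $|z|<m$, both say that $y<0$.
\end{itemize}
Suppose finally that $|y|>s$ and $|z|>m$. Both inequalities hold if $y$ and $z$ are negative, and both fail if they are positive. If the signs differ, the claim is that $\iota(|z|)<|y|$ exactly when $|z|<e(|y|)$. This is Lemma~\ref{lem:compare}, as $|y|$ is not low.
\end{proof}

\begin{proposition}\label{prop:crossing}
For each sign $\epsilon$, there is exactly one $(y,z)$ satisfying one of the following:
\begin{enumerate}
\item[(F)] $y$ and $z$ are cocorners of $\wh\beta$ and $\wh\sigma$, with $\phi_A(y)=z$ and $\iota^\epsilon(z)=y$;
\item[(R)] $y$ and $z$ are corners of $\wh\beta$ and $\wh\sigma$, with $\psi_A(z)=y$ and $e^\epsilon(y)=z$.
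\end{enumerate}
In case \textup{(F)}, the triple $(A,B,y)$ is a forward return.
\end{proposition}
\begin{proof}
List the cocorners $y_j$ and the corners $c_j$ of $\wh\beta$ as $y_0<c_1<y_1<\dots<c_k<y_k$. Put $z_j=\phi_A(y_j)$ and $E_j=e^\epsilon(c_j)$, with $E_0=+\infty$ and $E_{k+1}=-\infty$. The $z_j$ weakly increase, the $E_j$ weakly decrease, and no $E_i$ equals any $z_j$. So the sequence
\[
z_0-E_0,\quad z_0-E_1,\quad z_1-E_1,\quad z_1-E_2,\quad\dots,\quad z_k-E_k,\quad z_k-E_{k+1}
\]
is weakly increasing, avoids $0$, and changes sign exactly once.

A change from $z_j-E_j$ to $z_j-E_{j+1}$ means that $E_{j+1}<z_j<E_j$. By Lemma~\ref{lem:reflect}, this is equivalent to $\iota^\epsilon(z_j)=y_j$, which is (F) for $y_j$. A change from $z_{j-1}-E_j$ to $z_j-E_j$ means that $z_{j-1}<E_j<z_j$. By Lemma~\ref{lem:adjoint}, this is equivalent to $E_j$ being a corner of $\wh\sigma$ with $\psi_A(E_j)=c_j$, which is (R) for $c_j$. This proves the first statement.

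In case (F), we have $\iota(|z|)=|y|$. By \eqref{eq:dictionary}, it remains to exclude $|z|=N$. In that event $\alpha_1<N$, so all values of $e$ are less than $N$. Lemma~\ref{lem:compare} then gives $\iota(N)=\beta_1$, and so $y=-\sgn(z)\beta_1$; this also holds when $B$ is empty. Since contents decrease along a forward path, we must have $y=\beta_1$ and $z=-N$. This contradicts Lemma~\ref{lem:escape}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For a pair $(A,B)$ as above and a corner $z$ of $\wh\sigma$, call $(A,B,z)$ a \newword{backward return} if $y=\psi_A(z)$ is finite and $e_B(|y|)=|z|$. Case (R) of Proposition~\ref{prop:crossing} produces a backward return. The \newword{multiplicity} of a return is the number of signs $\epsilon$ for which its $(y,z)$ satisfies (F) or (R), respectively. Thus the multiplicities of all returns of a given pair add up to $2$.

\begin{lemma}\label{lem:transfer}
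Forward returns of degree $d$ are in bijection with backward returns of degree $d+1$, in a way that preserves the product of weight and multiplicity. For a forward return $L$, this product is $2^{h(L)+1}$ if $L$ is a loop, and $0$ otherwise.
\end{lemma}
\begin{proof}
Let $L=(A,B,y)$ be a forward return of type $(\alpha,\beta)$, with $z=\phi_A(y)$ and $x=|z|$. Let $A'$ be as in Lemma~\ref{lem:internal}, and let $B'=B\leftarrow x$. By that lemma, \eqref{eq:dictionary} and Corollary~\ref{cor:move}(1), $(A',B')$ is a pair of type $(\alpha-x,\beta+|y|)$, and $(A',B',z)$ is a backward return. By Lemma~\ref{lem:internal}, (M1) and Corollary~\ref{cor:move}(2), every backward return arises exactly once in this way.

Let $k,k'$ be the two multiplicities and $W,W'$ the two weights. The length of $\beta$ goes up exactly when $y=0$, and the length of $\alpha$ goes down exactly when $z=0$. Writing $[\,\cdot\,]$ for the indicator of a condition, we get
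\[
W'=2^{[y=0]-[z=0]}\,W .
\]
As $x$ is a corner of $\alpha$, it differs from $m(B)$. There are two cases.

\smallskip
\noindent{\sf Case 1 ($x<m(B)$):}
Here $|y|=s(B)$ and $\iota^\epsilon(z)=\epsilon|y|$, so $k=2^{[y=0]}$. The corner $|y|$ of $B'$ is low, so $m(B')=x$ by Lemma~\ref{lem:low}(3). Hence $e^\epsilon(y)=\epsilon x$ for $B'$, and $k'=2^{[z=0]}$. Therefore $W'k'=Wk$. The return $L$ is a loop, and $Wk=2^{h(L)+1}$.

\smallskip
\noindent{\sf Case 2 ($x>m(B)$):}
Here $z\neq0$, and $y\neq0$ by Lemma~\ref{lem:low}(2), so $W'=W$. We have $\iota^\epsilon(z)=-\sgn(z)|y|$. The corner $|y|$ of $B'$ is not low, so $e^\epsilon(y)=-\sgn(y)x$ for $B'$. Hence $k=k'=2$ if $yz<0$, and $k=k'=0$ otherwise. Since $z\leq y$, the condition $yz<0$ says that $y>0>z$. This holds exactly when $L$ is a loop, and then $Wk=2^{h(L)+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda_d=\sum_L2^{h(L)}$, summed over the loops of degree $d$, and put $\Lambda_{-1}=0$. Each pair gives half of its weight to the return that Proposition~\ref{prop:crossing} assigns to $\epsilon=1$, and half to the one assigned to $\epsilon=-1$. Consider the pairs of degree $d$. By Lemma~\ref{lem:transfer}, their forward returns receive $\Lambda_d$ in total, and their backward returns receive $\Lambda_{d-1}$. (There are no backward returns of degree $0$.) So \eqref{eq:pairs} becomes
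\[
\gamma_d+\gamma_{d-1}=\Lambda_d+\Lambda_{d-1}\qquad(0\leq d\leq n-1),
\]
and $\gamma_d=\Lambda_d$ by induction on $d$.

It remains to see that $h(L)\geq0$. If $x<m(B)$ and $y\neq0$, then $s(B)=|y|>0$ and Lemma~\ref{lem:integral} applies. In all other cases, use \eqref{eq:length}.
\end{proof}

\section{Application of Theorem~\ref{thm:main}}\label{sec:applications}

\begin{example}
We complete Example~\ref{ex:intro} by listing all loops for $\lambda=\nu=(3,1)$. Each has exponent $0$.
\[
\begin{array}{c|ccccccc}
d&\alpha&\beta&\rw(A)&\text{word of }B&m(B)&y&z\\\hline
0&(3,1)&\emptyset&12&\emptyset&\infty&0&-2\\
1&(3)&(1)&21&0&0&1&-2\\
1&(2,1)&(1)&12&2&2&1&0\\
2&(2)&(2)&21&02&2&0&-1\\
2&(2)&(2)&21&20&0&2&-1\\
3&(1)&(2,1)&21&021&1&2&0
\end{array}
\]
So $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(1,2,2,1)$. As a check, $Q_{(3,1)}=\frac43(p_1^4-p_3p_1)$, and the two middle hook characters take the values $3$ and $0$ on the cycle types $(1^4)$ and $(3,1)$. Both middle products therefore equal $4p_1^4=2Q_{(4)}+2Q_{(3,1)}$.
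\end{example}

When $\lambda$ is a staircase, the frames are empty and the rule involves left factors alone.

\begin{corollary}\label{cor:staircase}
Let $\lambda=\rho$, and let $\nu$ be any strict partition of $n=|\rho|$. Then $\gamma_{\rho,(n-d,1^d)}^\nu$ is $2^{N-\ell(\nu)}$ times the number of tableaux $B$ such that
\begin{itemize}
\item $B$ has shape $\beta\subseteq\rho$ with $|\beta|=d$, and $B\in\cB(\nu/\beta^\vee)$; and
\item $s(B)<m(B)$.
\end{itemize}
\end{corollary}
\begin{proof}
As $\lambda^\vee=\emptyset$, every pair has $\alpha=\beta^\vee$ and $\phi_A(y)=y$. So a loop must have $x=|y|=s(B)<m(B)$. Conversely, if $s(B)<m(B)$, then $s(B)<N$, so $s(B)$ is a corner of $\alpha$ by \eqref{eq:dictionary}. If $s(B)=0$, we get one loop, with exponent $N-\ell(\nu)$. Otherwise we get two loops, each with exponent $N-\ell(\nu)-1$.
\end{proof}

\begin{example}\label{ex:staircase}
Take also $\nu=\rho$, so that there is one left factor $B$ for each $\beta\subseteq\rho$. If $1$ is a part of $\beta$, then $s(B)>0$, and Lemma~\ref{lem:integral} rules out $s(B)<m(B)$. Otherwise, $0$ is a corner of $\beta^\vee$, so $m(B)>0$. Then $B\leftarrow0$ must have shape $\beta+0$, so $s(B)=0$. Hence
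\[
\sum_d\gamma_{\rho,(n-d,1^d)}^\rho\,t^d=\prod_{i=2}^N(1+t^i),
\]
in agreement with Proposition~\ref{prop:sum}. For hooks in this tensor square, compare \cite{Bessenrodt}.
\end{example}

\section{Some remarks on complexity and other shapes}\label{sec:complexity}

Theorem~\ref{thm:main} is a positive rule in the sense of complexity theory as well.

\begin{corollary}
For $\lambda$, $\nu$ and $d$ given in unary, computing $\gamma_{\lambda,(n-d,1^d)}^\nu$ is in $\#\mathsf{P}$.
\end{corollary}
\begin{proof}
The coefficient counts loops $L$ together with a string of $h(L)$ bits. A frame has at most $\binom{n+1}2$ cells, and a left factor has at most $n$. Checking Definition~\ref{def:loop} takes one rectification, one forward path, and a polynomial number of mixed insertions and reverse insertions.
\end{proof}

Our argument is specific to hooks, and we do not obtain a positive rule for other shapes $\mu$. For two-row shapes, the identity $s_{(n-d,d)}=h_{n-d}h_d-h_{n-d+1}h_{d-1}$ and the proof of Proposition~\ref{prop:sum} give
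\[
\gamma_{\lambda,(n-d,d)}^\nu=\gamma_d-\gamma_{d-2}\qquad(1\leq d\leq n/2).
\]
A positive rule would therefore follow from an explicit injection of the weighted loops of degree $d-2$ into those of degree $d$. By Example~\ref{ex:staircase}, already the case $\lambda=\nu=\rho$ of such an injection would prove combinatorially that $\prod_{i=1}^N(1+t^i)$ is unimodal; see \cite{Stanley} for the history of that statement.

\end{document}
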